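\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repeatGeneral}{Theorem \ref*{thm:general}}

\title{A Two-Thirds Power Bound for the Crossing Number of Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By sweeping out the exterior of the companion with planar surfaces, we prove that a satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies $c(K)\geq 10^{-6}(w^2c(C))^{2/3}$. This improves the exponent $1/11$ obtained by Ketchell. For a satellite with $q$ components, each of wrapping number at least $w$, the bound gains a factor of $q^2$, which is the optimal power of $q$. The argument also allows the companion to be a link with knotted components, and needs no hypothesis on the JSJ decomposition.
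\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a tubular neighbourhood of a non-trivial knot $C$ in $S^3$. A knot $K\subset V$ which is not a core of $V$ and lies in no ball in $V$ is a \emph{satellite} with \emph{companion} $C$. Its \emph{wrapping number} $w\geq1$ is the least number of points in which a meridian disc of $V$ meets $K$. The obvious picture of $K$ follows a diagram of $C$ and has at least $w^2c(C)$ crossings, where $c$ denotes crossing number. Whether every diagram of $K$ needs this many is a long-standing question, recorded in Problem 1.2 of \cite{K3}.

There are positive answers for certain Whitehead doubles \cite{KL} and for cables \cite{KM} of adequate knots, and asymptotic results for twist families \cite{BM}. For arbitrary companions, Freedman and He \cite{FH} bounded $c(K)$ from below in terms of the winding number and the genus of $C$, and Lackenby \cite{Lac} proved that $c(K)\geq10^{-13}c(C)$. Recently Ketchell \cite{Ket} brought in the wrapping number, showing that
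\[
c(K)\geq\tfrac25\,(w^2c(C))^{1/11}.
\]
Our main result raises this exponent to $2/3$.

\begin{theorem}\label{thm:knot}
Every satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies
\[
c(K)\geq10^{-6}\,(w^2c(C))^{2/3}.
\]
\end{theorem}

Despite the smaller coefficient, this implies Ketchell's inequality for every satellite knot, because $10^9n^{3/2}<(5n/2)^{11}$ for $n\geq4$. It also goes beyond what one can get by treating $w$ and $c(C)$ separately. A lower bound for $c(K)$ in terms of $w$ alone is at best quadratic, one in terms of $c(C)$ alone is at best linear, and together these give only the exponent $1/2$.

When the satellite has several components we can say more.

\begin{theorem}\label{thm:components}
Let $L$ be a link of $q$ components in a tubular neighbourhood of a non-trivial knot $C$, each component having wrapping number at least $w\geq1$. Then
\[
c(L)\geq10^{-6}\,q^2\,(w^2c(C))^{2/3}.
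\]
In particular, $q$ parallel copies of $C$, with any framing, have crossing number at least $10^{-6}q^2c(C)^{2/3}$.
\end{theorem}

The power of $q$ cannot be improved, since the blackboard parallel of a minimal diagram of $C$ has $q^2c(C)$ crossings. We do not reach a bound that is linear in $w^2c(C)$, and in Section \ref{sec:remarks} we point out where the argument loses.

Whereas \cite{Ket} simplifies a grid diagram of the satellite, we construct a diagram of the companion directly. The planar separator theorem \cite{LT} turns a diagram of the satellite into a tree-like sweepout of $S^3$ by spheres which meet the satellite in few points. Sweepouts of this kind appear in \cite{dMPSS} and \cite{LdM}. We intersect the spheres with the exterior of $C$ and cap off the resulting planar surfaces, which gives a new sweepout in which $C$ is visible. This is a form of the re-embedding idea of Scharlemann and Schultens \cite{SS}. The new spheres meet $C$ fewer times by a factor of $w$, by a count of meridian discs that goes back to Schubert \cite{Sch} and is used for the trunk in \cite{KWL}.

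A sweepout alone does not bound the crossing number, because it says nothing about the braiding between its critical points. We control the braiding by carrying a spanning tree along on each sphere. The sweepout may have an enormous number of steps, but, as in \cite{Lac}, nearly all of them take place between parallel sheets of the satellite torus, and we show that few steps create any crossings. The outcome is the following statement, which contains both theorems above.

\begin{theorem}\label{thm:general}
Let $V$ be a tubular neighbourhood of a link $C$ whose components are all knotted. Let $L=L_1\sqcup\dots\sqcup L_q$ be a link in the interior of $V$, where each $L_i$ is a knot or a non-split link which meets every meridian disc of every component of $V$ at least $w\geq1$ times. Then
\[
q^3w^2c(C)\leq10^9\,c(L)^{3/2}.
\]
\end{theorem}

For $q=1$ this should be compared with Theorem 1.2 of \cite{Ket}, where the bound has degree $10$ in $c(L)$ and the tori are required to be JSJ. That theorem also bounds the complexity of the pattern and the arc index, which we do not consider.

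In Section \ref{sec:hierarchy} we cut up the diagram, and in Section \ref{sec:tori} we position the satellite tori with respect to it. In Section \ref{sec:sweep} we construct the sweepout and count the steps that matter. In Section \ref{sec:draw} we convert it into a diagram of $C$, and in Section \ref{sec:bound} we prove the theorems.

\section{Cutting up a diagram}\label{sec:hierarchy}

Let $G$ be a loopless planar graph of maximum degree at most four, possibly with multiple edges. For a set $U$ of vertices, let $r(U)$ be the number of edges with exactly one end in $U$.

\begin{definition}
A \emph{hierarchy} on a set of vertices is obtained by dividing it into two non-empty parts, dividing those parts again, and so on until only single vertices remain. The sets that get divided are its \emph{nodes}. If a node $U$ is divided into $U'$ and $U''$, we put $\rho(U)=r(U')+r(U'')$.
\end{definition}

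We use the theorem of Lipton and Tarjan \cite{LT} in its weighted form. If a planar graph has $u$ vertices, with non-negative weights of total $W$, then its vertices can be partitioned into sets $A$, $B$, $S$ such that no edge joins $A$ to $B$, each of $A$ and $B$ has weight at most $2W/3$, and $|S|\leq2\sqrt{2u}$. As in Frederickson's divisions of planar graphs \cite{Fre}, we sometimes balance the vertices and sometimes the boundary.

\begin{proposition}\label{prop:hierarchy}
If $G$ has $n$ vertices, then its vertex set has a hierarchy with
\[
\sum_U\rho(U)^3\leq b\,n^{3/2},\qquad\text{where } b=8.5\cdot10^6.
\]
\end{proposition}
\begin{proof}
We show by induction on $u$ that a set $U$ of $u$ vertices has a hierarchy for which the sum is at most $8r(U)^3+bu^{3/2}$. This is trivial for $u=1$, so let $u\geq2$, and write $r=r(U)$ and $x=8\sqrt{2u}$.

Suppose $U$ is weighted with total $W>0$, no vertex weighing more than $2W/3$. Take $A$, $B$, $S$ as above for the subgraph induced on $U$, and regard $A$, $B$ and the individual vertices of $S$ as items. Some collection of items has weight in $[W/3,2W/3]$: take a single item of weight at least $W/3$ if there is one, and otherwise add items until $W/3$ is reached. This divides $U$ into parts $U'$ and $U''$, each of weight at most $2W/3$, with at most $4|S|\leq x$ edges between them. In particular $\rho(U)\leq r+2x$.

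If $r>6x$, weight each vertex by the number of edges joining it to the complement of $U$. By convexity,
\[
\rho(U)^3+8r(U')^3+8r(U'')^3\leq\left(\tfrac43r\right)^3+8\left(\tfrac56r\right)^3+8\left(\tfrac12r\right)^3=8r^3.
\]
As $|U'|^{3/2}+|U''|^{3/2}\leq u^{3/2}$, the induction goes through.

If $r\leq6x$, give every vertex weight one. Then
\[
\rho(U)^3+8\bigl(r(U')^3+r(U'')^3-r^3\bigr)\leq(8x)^3+8\bigl((r+x)^3+x^3-r^3\bigr)\leq1536x^3,
\]
which is less than $2.23\cdot10^6u^{3/2}$. On the other hand
\[
b\bigl(u^{3/2}-|U'|^{3/2}-|U''|^{3/2}\bigr)\geq b\left(1-(\tfrac23)^{3/2}-(\tfrac13)^{3/2}\right)u^{3/2}>2.23\cdot10^6u^{3/2},
\]
so again the induction goes through.
\end{proof}

\section{The satellite tori}\label{sec:tori}

From here until the end of Section \ref{sec:draw} we assume the hypotheses of Theorem \ref{thm:general}, with $q\geq3$. Let $T=\partial V$ and let $X$ be the closure of $S^3\setminus V$. A simple closed curve on $T$ is \emph{essential} if it bounds no disc in $T$.

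\subsection{Essential curves}

Since the components of $C$ are knotted, any compressing disc in $S^3$ for a component of $T$ is a meridian disc of the corresponding component of $V$. This has two standard consequences.

\begin{lemma}\label{lem:incompressible}
No essential curve of $T$ lies in a ball disjoint from one of the $L_i$. Moreover, every union of some of the $L_i$ is non-split.
\end{lemma}
\begin{proof}
Every meridian disc meets $L_i$, so each component of $T$ is incompressible in $S^3\setminus L_i$. The first claim follows from the loop theorem.

If a union of some of the $L_i$ were split, then by incompressibility it would have a splitting sphere disjoint from $T$. Such a sphere in $X$ would separate two components of $V$, and so would split each $L_i$. Such a sphere in $V$ would bound a ball in $V$ containing a component of some $L_i$, and hence all of $L_i$. This contradicts $w\geq1$.
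\end{proof}

\begin{lemma}\label{lem:meridians}
Let $S$ be a sphere transverse to $T$ and $L_i$. Every essential curve of $S\cap T$ is a meridian, and each component of $S\cap X$ has at most $|S\cap L_i|/w$ essential boundary curves.
\end{lemma}
\begin{proof}
Let $\Delta\subset S$ be a disc whose boundary is an essential curve on a component $T_0$ of $T$. Let $\Delta'\subseteq\Delta$ be an innermost disc with this property. The interior of $\Delta'$ meets $T_0$ only in inessential curves. Remove these by surgery along discs in $T_0$, innermost first. This creates no intersections with $L_i$ and produces a compressing disc for $T_0$, which is a meridian disc. Hence $|\Delta\cap L_i|\geq w$, and $\partial\Delta$, being parallel to $\partial\Delta'$, is a meridian.

The boundary curves of a component of $S\cap X$ bound disjoint discs in $S$, and the count follows.
\end{proof}

\subsection{Position with respect to the diagram}

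Take a diagram of $L$ with $n=c(L)$ crossings, and let $G\subset S^2$ be its underlying four-valent graph. It is connected by Lemma \ref{lem:incompressible}, and loopless by minimality. Fix a hierarchy as in Proposition \ref{prop:hierarchy}. Each edge of $G$ belongs to one of the $L_i$, and we write $\rho_i(U)$ for the contribution of the edges of $L_i$ to $\rho(U)$. Thus $\rho(U)=\sum_i\rho_i(U)$.

Now choose any three of the sublinks, say $L_1$, $L_2$, $L_3$, and let $L'$ be their union. We discard the other sublinks, but we keep all of $G$ and its hierarchy.

The sphere $S^2$ is a union of a disc around each crossing, a band along each edge, and a disc in each region of the diagram. Taking products divides $S^2\times[-1,1]\subset S^3$ into \emph{crossing prisms}, \emph{slabs} and \emph{region prisms}. We write a slab as $Q\times J$, where $J=[0,1]$ runs along the edge and $Q$ is a square. The top and bottom of $Q$ lie in $S^2\times\{\pm1\}$, and its left and right edges lie on region prisms. If the edge belongs to $L'$, then $L'$ meets the slab in $\{p\}\times J$ for an interior point $p$ of $Q$, called the \emph{puncture}. Otherwise $L'$ misses the slab.

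\begin{lemma}\label{lem:position}
After an isotopy in $S^3\setminus L'$, the surface $T$ lies in $S^2\times(-1,1)$, meets each region prism in horizontal discs, and meets each slab in the product of $J$ with a collection of arcs in $Q$. Each of these arcs either joins the left and right edges of $Q$, or has both ends on one of those edges and cuts off a disc containing the puncture.
\end{lemma}
\begin{proof}
Regard $S^3$ as the suspension of $S^2$. The suspension of the graph dual to $G$ consists of a vertical arc for each region and a bigon for each edge. Make $T$ transverse to this complex and disjoint from the suspension points. Minimise first the number of its intersections with the vertical arcs, and then the number of closed curves in which it meets the bigons.

An innermost closed curve in a bigon would bound a disc $\Delta$ meeting $L'$ at most once. By Lemma \ref{lem:incompressible} it would also bound a disc $\Delta'$ in $T$. The sphere $\Delta\cup\Delta'$ meets $L'$ an even number of times, hence not at all. By Lemma \ref{lem:incompressible} again, it bounds a ball missing $L'$ whose interior misses $T$. Pushing $\Delta'$ across this ball contradicts minimality. So there are no closed curves.

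If an arc with both ends on one side of a bigon cut off an unpunctured disc, then an outermost such disc would guide an isotopy removing two intersections with a vertical arc. So there are no such arcs either. It remains to take the complement of $S^2\times[-1,1]$, the region prisms and the slabs to be thin neighbourhoods of the suspension points, the vertical arcs and the bigons.
\end{proof}

Let $Y=X\cap(S^2\times[-1,1])$. Its boundary consists of $T$ and at most two spheres. The components of $Y\cap Q$ are \emph{polygons}. The boundary of a polygon alternates between \emph{sides}, which lie on the left and right edges of $Q$, and \emph{ends}, which lie in $\partial Y$.

The arcs that turn around a puncture are nested, and the disc inside the innermost one lies in $V$. Consequently every polygon is a \emph{rectangle}, with two sides and two ends, or a \emph{hexagon}, with three of each. A hexagon can occur only just outside the outermost of these arcs. So \emph{a punctured square contains at most one hexagon, and an unpunctured square contains none}.

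\section{Sweeping out the companion exterior}\label{sec:sweep}

\subsection{Steps and levels}

Starting from the union of the crossing prisms, we add the slabs one at a time. We go through the nodes of the hierarchy, treating each after the nodes it contains. At \emph{stage $U$} we add the slabs of the edges joining $U'$ to $U''$. When all stages are complete, only the region prisms are missing.

Each slab $Q\times J$ is added gradually, as $g\times J$. Here $g$ is a disc containing the top of $Q$, which expands to fill $Q$ and passes the arcs of $T\cap Q$ one at a time. The components of $Q\setminus T$ are arranged in a tree, so each polygon is reached across exactly one of its ends, its \emph{entry}. Its other ends are \emph{exits}. When the top or bottom of $Q$ is an end of a polygon, it counts as an entry or an exit respectively. On entering a polygon $P$, we let $g$ pass all the exits of $P$ before doing anything else. This is the \emph{step} associated with $P$.

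Between passages, the frontier in $S^2\times[-1,1]$ of the set built so far meets $Y$ in a surface. Its components are called \emph{levels}, and their boundary curves are called \emph{holes}. Holes on the sphere components of $\partial Y$ count as inessential. The step associated with $P$ acts on the one or two levels containing $P_0=P\times\{0\}$ and $P_1=P\times\{1\}$, its \emph{inputs}, as follows.

\begin{enumerate}
\item Passing the entry $a$ attaches the band $a\times J$ to the inputs. This forms a level $\Sigma^+$, in which $P_0$, $P_1$ and the band make up a disc $P^+$. Cutting $\Sigma^+$ along the cocore $\beta$ of the band recovers the inputs.
\item Passing an exit $a'$ cuts the level along an arc in $P^+$ from $a'\times\{0\}$ to $a'\times\{1\}$. For a rectangle there is one such arc $\alpha_1$, and for a hexagon there are two disjoint arcs $\alpha_1$ and $\alpha_2$. The levels left after these cuts are the \emph{outputs}.
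\end{enumerate}

Altogether, $P_0$ and $P_1$ are replaced by the rectangles $s\times J$, where $s$ runs over the sides of $P$. For each node $U$, put
\[
k_U=\frac{\min\{\rho_1(U),\rho_2(U),\rho_3(U)\}}{w},\qquad h_U=\rho_1(U)+\rho_2(U)+\rho_3(U).
\]
By the levels \emph{of stage $U$} we mean those which occur during that stage in the frontier of the part built on the crossings in $U$.

\begin{lemma}\label{lem:levels}
Every level of stage $U$ is planar and has at most $k_U$ essential holes, all of which are meridians.
\end{lemma}
\begin{proof}
Before a slab is added, the frontier is a union of vertical annuli. While $g$ misses the bottom of $Q$, adding $g\times J$ attaches one band to the top boundary of these annuli, so the components are annuli and a pair of pants. Once $g$ contains the bottom of $Q$, they are all annuli again.

Thus each component can be capped off outside $S^2\times[-1,1]$ to give an embedded sphere. For the components in question, this sphere meets $L_i$ only in the squares at which edges leave $U'$ or $U''$, hence at most $\rho_i(U)$ times. Now apply Lemma \ref{lem:meridians}.
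\end{proof}

A level which is present between steps is a union of rectangles and hexagons, glued in pairs along their sides. These pieces are the polygons still awaiting their steps, together with rectangles lying on region prisms. If the level contains $m$ hexagons, its Euler characteristic is $-m/2$. If $m=0$ it is an annulus. Otherwise we call it \emph{active}. In that case $m\geq2$, and the level has $2+m/2\leq3m/2$ holes. At the start of stage $U$, the levels of that stage contain at most $h_U$ hexagons in total.

\subsection{Capping off}

Push the levels slightly apart, in the order in which they occur. They then cut $Y$ into pieces of crossing prisms, pieces of region prisms, and \emph{blocks}. The block associated with a level $\Sigma$ and an arc $\alpha\subset\Sigma$ is a copy of $\Sigma\times[0,1]$. One end of it is $\Sigma$. The other end consists of a neighbourhood of $\alpha$, which lies in $\partial Y$, and the one or two levels obtained by cutting along $\alpha$. A rectangle step has two blocks, for $\beta$ and $\alpha_1$, and a hexagon step has three.

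The holes cut $\partial Y$ into planar pieces. Indeed, a block contributes one pair of pants and some annuli, and a region prism contributes discs. A crossing prism meets at most two of $L_1$, $L_2$, $L_3$, so by Lemma \ref{lem:incompressible} it contains no essential curve of $T$, and its pieces are planar too. It follows that every component of $T$ contains an essential hole.

Attach a 2-handle to $Y$ along every hole, and a 3-handle to every resulting sphere. The handles attached to a component of $\partial Y$ form a handlebody bounded by that component. This is a ball or a solid torus, and in the latter case the meridian bounds a disc in it, by Lemma \ref{lem:levels}. We have therefore recovered $S^3$, and the cores of these solid tori form the link $C$.

Let $R$ be the graph with a vertex in each 3-handle and an edge along the cocore of each 2-handle. Each component of $R$ contains at most one cycle, and we take $C$ to be the union of these cycles. Each level $\Sigma$ extends over the cores of the 2-handles to a sphere $\hat\Sigma$. This sphere meets $R$ in one point for each hole, and we call these points its \emph{vertices}. A vertex lies on $C$ exactly when its hole is essential, and we then say it is \emph{marked}. The number of marked vertices on each sphere is even. The spheres $\hat\Sigma$ are disjoint, and each block extends to a region between them, which we call a \emph{capped block}.

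Call a rectangle step \emph{annular} if its inputs and outputs, taken together, include both an annulus and an active level.

\begin{lemma}\label{lem:annular}
The inputs and outputs of an annular step consist of one active input $\Sigma$, one active output, and one annulus $A$. Its two capped blocks form $\hat\Sigma\times[0,1]$ with a ball bounded by $\hat A$ removed. In this region $R$ consists of the vertical arcs through the vertices, together with two arcs which join the vertices of $\hat A$ to distinct interior points of vertical arcs. The product identifies the two active levels by the identity away from $A$ and $P\times J$.
\end{lemma}
\begin{proof}
The cube $P\times J$ has two faces in $\partial Y$, two in the inputs and two in the outputs. This description is symmetric under reversing the sweep, so we may assume that the annulus $A$ is an input. The inputs and the outputs contain the same hexagons, so there is also an active input $\Sigma$. Say $P_0\subset\Sigma$ and $P_1\subset A$. Since $A$ is a cycle of rectangles, there is a single output, obtained from $\Sigma$ by replacing $P_0$ with a chain of rectangles.

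The two blocks consist of collars of $\Sigma$ and $A$, joined by the cube. If we attach a 2-handle along $A$, then this handle, the collar of $A$ and the cube form a ball. Pushing $P_0$ across the ball takes it to the chain of rectangles. So the result is a product $\Sigma\times[0,1]$, with the stated identification of its ends. After capping off, attaching this 2-handle amounts to filling $\hat A$ with a ball. Finally, each of the two faces of the cube in $\partial Y$ joins one hole of $A$ to a hole coming from $\Sigma$. This gives the description of $R$.
\end{proof}

\subsection{Counting the costly steps}

\begin{definition}
A rectangle step is \emph{free} if all its inputs and outputs are annuli, or if it is annular and its annulus has inessential holes. All other steps, including all hexagon steps, are \emph{costly}.
\end{definition}

We have placed no bound on the number of rectangles. The next proposition is what makes such a bound unnecessary.

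\begin{proposition}\label{prop:count}
Stage $U$ has at most $11h_U$ costly steps.
\end{proposition}
\begin{proof}
Write $h=h_U$. Suppose the stage has $j$ hexagon steps, and $p$ rectangle steps whose inputs and outputs are all active. A hexagon step removes two hexagons from the levels, so $j\leq h/2$.

Let $R'\subseteq R$ consist of everything in the capped blocks of these $j+p$ steps, together with the vertical arcs of all annular steps of the stage. We suppress vertices of valence two. Each block of the $j+p$ steps contains one trivalent vertex, so $R'$ has $t=2p+3j$ trivalent vertices.

A univalent vertex of $R'$ corresponds to a hole of an active level at the start or the end of the stage, or to a hole of an annulus output by a hexagon step. A hexagon step has at most three outputs. So the number $\ell$ of univalent vertices satisfies
\[
\ell\leq\tfrac32h+\tfrac32(h-2j)+6j=3h+3j.
\]
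Each component of $R'$ has at most one cycle, so $0\leq\chi(R')=(\ell-t)/2$. This gives $p\leq3h/2$. It also shows that the number of edges of $R'$ is
\[
\tfrac12(\ell+3t)\leq2\ell\leq9h.
\]

Each edge of $R'$ runs monotonically through the sweep, so it is an embedded path in $R$. In a connected graph with only one cycle, an embedded path which leaves the cycle cannot return to it. Hence each edge of $R'$ meets $C$ in a connected set, possibly empty, and this set has at most two endpoints.

The remaining costly steps are annular steps whose annulus $A$ has an essential hole. By parity, both vertices of $\hat A$ are then marked. By Lemma \ref{lem:annular}, $C$ runs from each of them to an interior point of an edge of $R'$, and continues along that edge in one direction only. Each such step therefore accounts for two of the endpoints above, so there are at most $9h$ such steps. The total is at most $h/2+3h/2+9h=11h$.
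\end{proof}

\section{Drawing the companion}\label{sec:draw}

We now assemble a projection sphere for $C$, one region at a time. An \emph{equator} of $\hat\Sigma$ is a simple closed curve through all of its marked vertices. Let $M\subset S^3$ be a connected region bounded by spheres, with an equator chosen on each. A \emph{diagram in $M$} is a properly embedded connected planar surface bounded by these equators, together with an isotopy of $C\cap M$, relative to its endpoints, which puts it on the surface except at ordinary crossings.

\subsection{Trees and equators}

A \emph{tree} in a level $\Sigma$ is a system of disjoint properly embedded arcs which, when extended radially to the vertices of $\hat\Sigma$, form a spanning tree on those vertices. An \emph{exchange} replaces one arc by a new arc, disjoint from the old tree, in such a way that the result is again a tree.

Let $N\subset\hat\Sigma$ be a disc neighbourhood of a tree $\tau$. Join each marked vertex to $\partial N$ by a short arc, its \emph{whisker}, which is otherwise disjoint from $\tau$. Pushing $\partial N$ in along the whiskers gives an equator, which we say is \emph{adapted} to $\tau$.

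\begin{lemma}\label{lem:equators}
Suppose $\hat\Sigma$ has $k$ marked vertices, and $\tau'$ is obtained from $\tau$ by $j\geq0$ exchanges. Given equators adapted to $\tau$ and to $\tau'$ on the two ends of a collar $\hat\Sigma\times[0,1]$, there is a diagram in the collar with at most $(j+1)k^2/2$ crossings. If $k\leq2$, there is one with no crossings.
\end{lemma}
\begin{proof}
The case $k=0$ is clear, so let $k>0$. In this proof we allow the whiskers to be any disjoint arcs in $N$ from the marked vertices to $\partial N$. Suppose first that two equators differ only in the whisker at one vertex $v$. Let $e$ be the curve obtained by pushing in along all the other whiskers. The annulus $e\times[0,1]$ contains the other $k-1$ strands. Near its two ends, pull it along the two whiskers at $v$. The strand through $v$ is then an unknotted arc on one side of the annulus, and we lay it down the shorter way round. This creates at most $\lfloor(k-1)/2\rfloor$ crossings.

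Up to isotopy, two equators adapted to the same tree differ by at most $k$ such whisker changes. Now consider an exchange of an arc $a$ for an arc $a'$. Let $N_1$ and $N_2$ be disc neighbourhoods of the two components left after deleting $a$. The disc $N$ is their union with a band along $a$, and we may assume that the whiskers end on $\partial N_1\cup\partial N_2$, away from $a$ and $a'$. The arcs $a$ and $a'$ cut the annulus between $N_1$ and $N_2$ into two rectangles. Slide the band across one of these, from $a$ to $a'$. The equator changes by an isotopy, except for one whisker change whenever a foot of the band passes the end of a whisker. This happens at most $k$ times, and the final equator is adapted to the new tree.

So $(j+1)k$ whisker changes suffice, which proves both statements.
\end{proof}

\subsection{Blocks}

A tree $\tau$ in $\Sigma$ \emph{fits} an arc $\alpha$ if either $\alpha$ joins distinct holes and belongs to $\tau$, or $\alpha$ joins a hole to itself and is disjoint from $\tau$. Cutting along $\alpha$ contracts an edge of $\tau$ in the first case, and splits $\tau$ at a vertex in the second. In either case the arcs other than $\alpha$ form a tree in each resulting level. Conversely, any choice of trees in the resulting levels arises from a tree that fits $\alpha$.

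\begin{lemma}\label{lem:block}
Suppose $\tau$ fits $\alpha$. For some choice of equators adapted to $\tau$ and to the trees obtained by cutting, the corresponding capped block has a diagram with no crossings.
\end{lemma}
\begin{proof}
Let $N$ be a disc neighbourhood of $\tau$. Suppose $\alpha$ joins distinct holes. The capped block is $\hat\Sigma\times[0,1]$, and $R$ is vertical except that the two ends of $\alpha$ slide together along $\alpha$ and merge. The disc $N$ is also a neighbourhood of the contracted tree. We use the annulus $\partial N\times[0,1]$. We pull it onto each vertical arc of $C$ along the product of a whisker with $[0,1]$. At most one further arc of $C$ remains. It lies in $\alpha\times[0,1]$, and we pull the annulus onto it from one side of $\alpha$. The resulting boundary curves are adapted equators.

Suppose instead that $\alpha$ is a loop at a vertex $z$. It divides $\hat\Sigma$ into discs $D_1$ and $D_2$. The capped block is a regular neighbourhood of $D_1\cup D_2\cup D_3$, where $D_3$ is a third disc with the same boundary. Its three boundary spheres are parallel to the three unions of two discs. The graph $R$ consists of a tripod at $z$ and a normal fibre at every other vertex.

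The disc $N$ meets the loop in a short arc around $z$. Enlarge $N$ by a half-disc in $D_3$ along this arc. The frontier of the enlarged set is a theta graph, whose preimage in the regular neighbourhood is a pair of pants. Its boundary curves bound neighbourhoods of the three trees. Pull the pair of pants onto the normal fibres belonging to $C$ along whiskers. If the tripod contains an arc of $C$, then this arc joins two of the boundary spheres, and these have one disc $D_i$ in common. Move the arc slightly into $D_i$, where it becomes a normal fibre, and use a whisker from $z$ in $D_i$. Again the boundary curves are adapted equators.
\end{proof}

\subsection{Steps}

A tree in a level present between steps is \emph{clear} if it is disjoint from all polygons still awaiting their steps. Every such level has a clear tree. Indeed, the sides of a polygon already connect its ends, so the sides of the polygons can be extended, by disjoint arcs outside the polygons, to a system connecting all the holes. Select a tree from this system and push it off the polygons.

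\begin{lemma}\label{lem:step}
Suppose the inputs of a step in stage $U$ have clear trees and adapted equators. Then the outputs can be given clear trees and adapted equators so that the union of the capped blocks of the step has a diagram with at most $\frac72k_U^2$ crossings. If the step is free, no crossings are needed.
\end{lemma}
\begin{proof}
The trees in the inputs give a tree in $\Sigma^+$ which fits $\beta$. Its arcs other than $\beta$ may be taken to miss $P^+$. The sides of $P_0$ form a path between the holes at the ends of $\beta$. So if $\beta$ belongs to the tree, we can exchange it for one of these sides, pushed slightly out of $P^+$. The tree now misses $P^+$, and hence misses each $\alpha_i$.

If $\alpha_1$ joins distinct holes, a second exchange puts it into the tree. Either way the tree now fits $\alpha_1$, and we cut. For a hexagon step, we make at most one more exchange, in the level containing $\alpha_2$, and cut along $\alpha_2$. Every arc that remains is one of the original arcs or the pushed-off side. So the trees in the outputs are clear.

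Apply Lemma \ref{lem:block} to each block. To match up the equators, apply Lemma \ref{lem:equators} in collars of the spheres. We use it with $j=0$ on each of the at most two inputs, with $j\leq2$ on $\Sigma^+$, and, for a hexagon, with $j\leq1$ on the level containing $\alpha_2$. By Lemma \ref{lem:levels}, the number of crossings is at most
\[
(1+1+3+2)\,k_U^2/2=\tfrac72k_U^2.
\]

If the inputs and outputs are all annuli, then $\Sigma^+$ is a pair of pants. By parity every sphere involved has at most two marked vertices, so this construction creates no crossings.

Finally, for an annular step whose annulus $A$ has inessential holes, we use Lemma \ref{lem:annular} instead. All arcs of $C$ are vertical, so we carry the tree and the equator $e$ of the active input through the product. The new tree is clear. If $A$ is an input, this is because the tree misses the rectangle being replaced. If $A$ is an output, it is because any arc that moves is carried into a rectangle $s\times J$, which is not awaiting a step. In that case we give $A$ any clear tree and adapted equator. For the diagram we take $e\times[0,1]$, joined by a tube to a boundary-parallel disc spanning the equator of $\hat A$.
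\end{proof}

\begin{proposition}\label{prop:diagram}
We have
\[
c(C)\leq\frac{116}{w^2}\sum_U\rho_1(U)\rho_2(U)\rho_3(U).
\]
\end{proposition}
\begin{proof}
Choose clear trees and adapted equators for the initial levels, which lie on the crossing prisms, and apply Lemma \ref{lem:step} to each step in turn.

The regions of $S^3$ not yet dealt with come from crossing prisms and region prisms. They have no essential holes, so they miss $C$. In each of them, span the given equators by boundary-parallel discs, and join the discs by tubes to form a connected planar surface.

Disjoint spheres cut $S^3$ into regions in the pattern of a tree. Our planar surfaces are therefore glued along circles in the pattern of a tree, and their union is an embedded 2-sphere. The link $C$ lies on this sphere except at crossings, so we have a diagram of $C$ in the usual sense. By Proposition \ref{prop:count}, stage $U$ contributes at most $11h_U\cdot\frac72k_U^2$ crossings. Each of the three terms $\rho_i(U)k_U^2$ in $h_Uk_U^2$ is at most $\rho_1(U)\rho_2(U)\rho_3(U)/w^2$, and $11\cdot\frac72\cdot3<116$.
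\end{proof}

\section{Bounding the crossing number of the satellite}\label{sec:bound}

It remains to average over the choice of three sublinks.

\begin{repeatGeneral}
Let $V$ be a tubular neighbourhood of a link $C$ whose components are all knotted. Let $L=L_1\sqcup\dots\sqcup L_q$ be a link in the interior of $V$, where each $L_i$ is a knot or a non-split link which meets every meridian disc of every component of $V$ at least $w\geq1$ times. Then
\[
q^3w^2c(C)\leq10^9\,c(L)^{3/2}.
\]
\end{repeatGeneral}
\begin{proof}
First let $q\geq3$. The hierarchy was fixed before the three sublinks were chosen, so Proposition \ref{prop:diagram} holds for every triple with the same hierarchy. By Maclaurin's inequality,
\[
\binom q3^{-1}\sum_{i<j<l}\rho_i(U)\rho_j(U)\rho_l(U)\leq\left(\frac{\rho(U)}q\right)^3.
\]
Averaging over triples and applying Proposition \ref{prop:hierarchy}, we obtain
\[
q^3w^2c(C)\leq116\sum_U\rho(U)^3\leq116\cdot8.5\cdot10^6\,c(L)^{3/2}\leq10^9\,c(L)^{3/2}.
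\]

If $q<3$, replace each $L_i$ by three parallel copies in a thin neighbourhood of $L$, using the blackboard framing of a minimal diagram of $L$. The new link satisfies the hypotheses with $3q$ in place of $q$, and it has a diagram with $9c(L)$ crossings. Hence $27q^3w^2c(C)\leq10^9(9c(L))^{3/2}$, and the factors of $27$ cancel.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:knot} and \ref{thm:components}]
Take the $L_i$ to be the components of $L$, and raise the inequality of Theorem \ref{thm:general} to the power $2/3$. This gives Theorem \ref{thm:components}, and its case $q=1$ gives Theorem \ref{thm:knot}.
\end{proof}

\section{Supplementary remarks}\label{sec:remarks}

One would like a universal $\varepsilon>0$ with $c(K)\geq\varepsilon w^2c(C)$. We have neither proved nor disproved this. For a knot, our argument charges stage $U$ for about $\rho(U)$ costly steps, at about $(\rho(U)/w)^2$ crossings each, and there is room for improvement in both factors.

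First, the number of costly steps is governed by the strands of the satellite, although the companion has at most $\rho(U)/w$ strands on each sphere. In Theorem \ref{thm:components} we avoid the corresponding loss in $q$ by discarding all but three components. A knot offers no components to discard, which is why we obtain the optimal power of $q$ but only the power $4/3$ of $w$.

Second, an exchange can rotate a whole subtree, so a single step is charged quadratically in the number of strands. We make no use of any cancellation between these rotations.

If each stage could be charged only a constant times $(\rho(U)/w)^2$, then the sum to be estimated would be $\sum_U\rho(U)^2$, and one would expect a bound that is linear up to a logarithmic factor.

\begin{thebibliography}{dMPSS19}

\bibitem[BM]{BM} K. L. Baker and K. Motegi, \emph{The stable crossing number of a twist family of knots and the satellite crossing number conjecture}, Ann. Sc. Norm. Super. Pisa Cl. Sci.

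\bibitem[BKR26]{K3} R. \.I. Baykur, R. C. Kirby and D. Ruberman (eds.), \emph{K3: A New Problem List in Low-Dimensional Topology}, American Mathematical Society, 2026.

\bibitem[dMPSS19]{dMPSS} A. de Mesmay, J. Purcell, S. Schleimer and E. Sedgwick, \emph{On the tree-width of knot diagrams}, J. Comput. Geom. 10 (2019). arXiv:1809.02172.

\bibitem[Fre87]{Fre} G. N. Frederickson, \emph{Fast algorithms for shortest paths in planar graphs, with applications}, SIAM J. Comput. 16 (1987), 1004--1022.

\bibitem[FH91]{FH} M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. 134 (1991), 189--229.

\bibitem[KL23]{KL} E. Kalfagianni and C. R. S. Lee, \emph{Jones diameter and crossing number of knots}, Adv. Math. 417 (2023).

\bibitem[KM24]{KM} E. Kalfagianni and R. McConkey, \emph{Crossing numbers of cable knots}, Bull. Lond. Math. Soc. 56 (2024). arXiv:2309.03814.

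\bibitem[KWL18]{KWL} N. Kavi, W. Wu and Z. Li, \emph{Trunk of satellite and companion knots}, arXiv:1812.03390.

\bibitem[Ket26]{Ket} S. Ketchell, \emph{The crossing number and arc index of satellite knots}, arXiv:2609.20900.

\bibitem[Lac14]{Lac} M. Lackenby, \emph{The crossing number of satellite knots}, Algebr. Geom. Topol. 14 (2014), 2379--2409.

\bibitem[LT79]{LT} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem[LdM23]{LdM} C. Lunel and A. de Mesmay, \emph{A structural approach to tree decompositions of knots and spatial graphs}, arXiv:2303.07982.

\bibitem[SS06]{SS} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. 358 (2006), 3781--3805.

\bibitem[Sch54]{Sch} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

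\end{thebibliography}

\end{document}
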